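\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cbar}{\overline{\cC}}
\newcommand{\Wbar}{\overline{\cW}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
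\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$p$-adic Rankin--Selberg $L$-functions at the boundary of weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $p$-adic Rankin--Selberg $L$-function of non-ordinary modular forms to the characteristic $p$ boundary of the eigencurve. We deduce a non-vanishing theorem, and a formula of Iwasawa type, for critical values at highly ramified points.
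\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The critical values of the Rankin--Selberg $L$-function of two eigenforms $f_1,f_2$, of weights $k_1>k_2$, are measured by algebraic periods $I(f_1,f_2,\sigma)$, where $\sigma$ is a locally algebraic character of $\Zp^\times$. Hida \cite{Hid88} interpolated these periods as both forms move in ordinary families. His $p$-adic $L$-function has a bounded denominator, so one can reduce it modulo $p$ and attach Iwasawa invariants to it.

For Coleman families, Loeffler and Zerbes \cite{LZ16} defined a 3-variable function $L_p^{\mathrm{geom}}$ by means of Beilinson--Flach elements. Loeffler \cite[Theorem 6.3]{Loe18}, building on work of Urban \cite{Urb14}, proved that it takes the value $I(f_1,f_2,\sigma)$ at every critical point, provided that the second family is ordinary. Ordinarity was removed by Andreatta, Iovita and Urban \cite{AI21} under a restriction on the weights, and by Graham, Pilloni and Rodrigues Jacinto \cite{GPRJ} in general. If instead the \emph{first} family is ordinary, then $f_2$ can move in a universal deformation space \cite{Loe23,HL}. A conditional finite-slope analogue is discussed in \cite{Gu}.

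In all the non-ordinary constructions, $f_1$ varies in the rigid-analytic eigencurve $\cC$. Following an idea of Coleman, Andreatta, Iovita and Pilloni \cite{AIP18} embedded $\cC$ in an adic space $\Cbar$, the \emph{extended eigencurve}. The new points have characteristic $p$, and they are limits of newforms of small slope whose nebentypus is more and more ramified at $p$. A rigid-analytic function need not extend to them. A basic example is the function $\nabla$ on weight space which sends $k+\chi$ to $k$; and $\nabla$ enters both the Gauss--Manin connection and the denominators of the overconvergent projector, on which the constructions of \cite{Urb14,AI21,GPRJ} are based.

\subsection{Aims of this paper}
We show that the $p$-adic $L$-function extends nonetheless. Let $p$ be odd, and let $\fX$ be the adic spectrum of the big Hecke algebra of a given tame level. We prove the following, with no hypothesis on residual Galois representations.
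\begin{itemize}
\item All the periods $I(f_1,f_2,\sigma)$, with $f_1$ of finite slope and $f_2$ arbitrary, are encoded in a single entire power series with \emph{integral} coefficients (Theorem \ref{thm:entire}).
\item They are interpolated by a $p$-adic $L$-function in which $f_1$ ranges over $\Cbar$, and $f_2$ over $\fX$. Poles can occur only at $\theta$-critical points; in particular there are none at the boundary (Theorem \ref{thm:main}). This contains the interpolation formulae for Coleman families quoted above.
\item If the two tame levels are both equal to $N$, and $N\ge5$ or $p\ge5$, then this function is non-zero above every boundary point (Theorem \ref{thm:modp}).
\item Fix $\sigma$, and fix $f_2$ of level prime to $p$. If $f_1$ has nebentypus of conductor $p^n$ at $p$ and slope $O(p^{-n})$, then for $n$ large $I(f_1,f_2,\sigma)$ is non-zero. Its valuation is $\mu+\lambda p^{-n}$, for one of finitely many pairs $(\mu,\lambda)$ (Theorem \ref{thm:iwasawa}).
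\end{itemize}
The last statement covers central values for forms $f_1$ of weight 2. These form a discrete subset of $\cC$, so analyticity on $\cC$ alone says nothing about them.

The strategy imitates Coleman's observation that the Fredholm series of $U_p$ has coefficients in the Iwasawa algebra. We apply the Fredholm resolvent of $U_p$ to the product of the universal eigenform with an Eisenstein measure. The result is visibly integral, and the problem is to show that it converges. We estimate it at classical points of level prime to $p$. We then pass to the whole Hecke algebra by a quantitative density theorem, proved by an interpolation-determinant argument in the style of \cite{BP89}. No $p$-adic iteration of the Gauss--Manin connection is needed.

As in \cite{Loe18}, our $L$-values are imprimitive. We do not construct Beilinson--Flach elements at the boundary, and we do not prove non-vanishing modulo $p$ on each component of $\fX$ separately.

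\section{Period integrals and Hecke algebras}

Fix an odd prime $p$ and an isomorphism $\mathbf{C}\cong\Qpbar$, and normalise the valuation by $v(p)=1$. Let $N_1,N_2$ be prime to $p$, and let $N$ be a common multiple with the same prime factors as $N_1N_2$. Put $L=\QQ_p(\zeta_N)$, with ring of integers $\cO$ and residue field $\FF$. The ring $\Lambda=\cO[[\Zp^\times]]$ is a product of copies of $\cO[[T]]$. Characters of $\Zp^\times$ are written additively, and $\nabla(\kappa)$ is the derivative of $\kappa$ at 1. We write $U=U_p$ and $\theta=q\,\frac{d}{dq}$, and $g^{[p]}=\sum_{p\nmid n}a_n(g)q^n$. The letters $c,C$ denote positive constants, which may change from line to line.

\subsection{The periods}
For characters $a,b$ of $\Zp^\times$, set
\[
\cE(a,b)=\sum_{p\nmid n}\ \sum_{d\mid n}d^{a}(n/d)^{b}\bigl(\zeta_N^d+(-1)^{a+b+1}\zeta_N^{-d}\bigr)q^n .
\]
This equals $\theta^aF^{[p]}_{b-a+1}$, where $F^{[p]}_{\bfk}=\cE(0,\bfk-1)$ is an overconvergent family of weight $\bfk$ and tame level $N$ \cite[Lemma 3.2]{Loe18}.

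\begin{definition}
A \emph{nearly classical form} is a series $f_2=\theta^jg$, where $j\ge0$ and $g$ is a cusp form of weight $w\ge1$ and level $\Gamma_1(N_2p^r)$ having a character $\varepsilon$ at $p$. We do not require $g$ to be an eigenform. The weight-character of $f_2$ is $\kappa_2=w+2j+\varepsilon$.

A triple $(\kappa_1,f_2,\sigma)$ is \emph{critical} if $a=\sigma-\kappa_2$ and $b=\kappa_1-1-\sigma$ are locally algebraic, with $\nabla(a),\nabla(b)\ge0$.
\end{definition}

For a critical triple, $f_2\,\cE(a,b)$ is a nearly holomorphic cusp form of weight-character $\kappa_1$ and degree at most $j+\min(\nabla(a),\nabla(b))<\nabla(\kappa_1)/2$, by \cite[Lemma 2.6]{Loe18}. Such a form is uniquely a sum $\sum_i\theta^ih_i$ with the $h_i$ cusp forms of weight-character $\kappa_1-2i$, and its holomorphic projection $\Pi^{\mathrm{hol}}$ is $h_0$. Let $\Tr$ be the trace from tame level $N$ to tame level $N_1$, and put
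\[
\Xi(\kappa_1,f_2,\sigma)=N^{b-a-1}\Tr\Pi^{\mathrm{hol}}\bigl(f_2\,\cE(a,b)\bigr).
\]
Replacing $f_2$ by $f_2^{[p]}$ changes $\Xi$ by an element of $\ker U$.

Let $f_1$ be a $p$-stabilised newform of finite slope, tame level $N_1$ and weight-character $\kappa_1$. If it is $p$-old, assume that its Hecke polynomial at $p$ has distinct roots. Let $f_1^c$ be the $p$-stabilised newform obtained by twisting $f_1$ by the inverse of its tame nebentypus. The period $I(f_1,f_2,\sigma)$ is the coefficient of $f_1^c$ in $\Xi(\kappa_1,f_2,\sigma)$, with respect to the decomposition into generalised Hecke eigenspaces. If $f_2$ is a $p$-stabilised newform and $\sigma=m+\chi$, it is an explicit multiple of $L^{\mathrm{imp}}(f_1,f_2,\chi^{-1},m)$ \cite[Theorem 2.9]{Loe18}.

\subsection{The big Hecke algebra}\label{sec:hecke}
Let $\TT$ be the closed $\cO$-subalgebra of $\prod_{w\ge2}\End S_w(\Gamma_1(N_2),\cO)$ generated by the $T_n$ with $p\nmid n$. Let $\TT^\circ$ be the closed subalgebra generated by those with $(n,N_2p)=1$. We use the following standard facts \cite[Ch.~III]{Gou88}, \cite[\S2]{Eme11}.

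The ring $\TT^\circ$ is a finite product of quotients of pseudo-deformation rings, hence Noetherian. The diamond operators give a character $\bfk_2:\Zp^\times\to(\TT^\circ)^\times$. The ring $\TT$ acts continuously on Katz's module of cuspidal $p$-adic forms, which after extending scalars contains all nearly classical forms. The $T_n$ span a dense submodule of $\TT$, and $\cG=\sum_{p\nmid n}T_nq^n$ is a $p$-adic cusp form with coefficients in $\TT$.

For a $p$-adic cusp form $y$ and $t\in\TT$, we write $t(y)=a_1(ty)$, so that $\cG(y)=y^{[p]}$. If $y$ is nearly classical, this linear form factors through a finite-dimensional quotient algebra of $\TT[1/p]$. It therefore extends to analytic functions on the generic fibre of $\fX=\Spa\TT$. For a normalised eigenform it is evaluation at a point.

Let $Y_k$ be the set of series $y=(\theta^jg)(q^d)$, where $g$ is a normalised newform of level $N'$ and weight $w\ge2$, and $dN'\mid N_2$, $j\ge0$, $w+2j\le k$. Put $Y=\bigcup Y_k$.

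For each $N'$, let $\TT_{N'}\subset\prod_{g,j}\Qpbar$ be the closed subalgebra generated by the elements $(n^ja_n(g))_{g,j}$ with $p\nmid n$. It is reduced. It is finite over $\TT^\circ$, because for $\ell\mid N_2$ the number $a_\ell(g)$ is zero, or the trace or an eigenvalue of a fixed Frobenius element. For each $d$ the map $t\mapsto(t(y))_y$ sends $\TT$ into $\TT_{N'}$, as it does so for each $T_n$. We obtain an injection of $\TT^\circ$-modules
\begin{equation}\label{eq:embed}
(\iota_\nu):\TT\hookrightarrow\prod_\nu\TT_\nu,\qquad \TT_\nu=\TT_{N'}/\mathfrak p ,
\end{equation}
where $\nu=(N',d,\mathfrak p)$ and $\mathfrak p$ runs over the minimal primes of $\TT_{N'}$. In particular $\TT$ is finite over $\TT^\circ$. Each $y\in Y$ \emph{lies on} some $\nu$: that is, it has type $(N',d)$ and its point of $\operatorname{Spec}\TT_{N'}$ contains $\mathfrak p$.

Let $R=\Lambda\mathbin{\hat\otimes}\TT\mathbin{\hat\otimes}\Lambda$, with Jacobson radical $\fm$ and characters $\bfk_1,\bfk_2,\bfs$, and define $R^\circ$ likewise from $\TT^\circ$. In terms of $\bfa=\bfs-\bfk_2$ and $\bfb=\bfk_1-1-\bfs$, the ring $R$ is a product of copies of $\TT[[T_1,T_2]]$. We evaluate its elements at triples $z$, written either as $(\kappa_1,y,\sigma)$ or as $[y,a,b]$.

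The action of $\TT$ on the spaces $\theta S_w$ gives a surjective endomorphism $T_n\mapsto nT_n$ of the Noetherian ring $\TT$. So there is an automorphism $\tw$ of $R$ with $(\tw r)[y,a,b]=r[\theta y,a+1,b+1]$.

\section{Overconvergent families}

We need a concrete description of $\Cbar$, based on the methods of Coleman \cite{Col97}. In this section the tame level is $\Gamma_1(N_1)$.

Let $E$ be the level one Eisenstein series of weight $w_0=12(p-1)$ with constant term 1, so $E\equiv1\bmod p$. Put $\xi=\Delta^{p-1}/E=q^{p-1}+\cdots$. For $w\in\ZZ$ let
\[
\cS_w=\bigcup_{m\ge0}E^{-m}S_{w+mw_0}(\Gamma_1(N_1),\cO)\subset\cO[[q]].
\]
Since $E$ and $\Delta$ have no common zero, even modulo $p$, this is a finite $\cO[\xi]$-module. Both $\cS_w$ and $\cS_w/p\subset\FF[[q]]$ are torsion-free, over $\cO[\xi]$ and $\FF[\xi]$ respectively. So $\cS_w$ is projective, and hence free. We fix a basis and write its elements as $\sum c_i\xi^i$ with $c_i\in\cO^r$. Operators are then given by matrices of $r\times r$ blocks.

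For $\rho>1$, let $S_w(\rho)$ be the completion of $\cS_w[1/p]$ for the norm $\max|c_i|\rho^i$. It is the space of cusp forms on the region $|E|\ge\rho^{-1}$. For $\rho$ near 1, the operator $U$ is bounded from $S_w(\rho)$ to $S_w(\rho^p)$.

Let $\Lambda_0=\cO[[T]]$ be a factor of $\Lambda$, with character $\bfk$, and let $w$ be an integer in this component of weight space. Let $\EE\in1+q\Lambda_0[[q]]$ be the Eisenstein family of weight $\bfk-w$. For a Noetherian Banach--Tate $\Lambda_0$-algebra $A$, in the sense of \cite[\S2]{JN19}, put
\[
S_A(\rho)=\EE\cdot\Bigl\{\sum c_i\xi^i:\ c_i\in A^r,\ |c_i|\rho^i\to0\Bigr\},\qquad S_A^\dagger=\bigcup_{\rho>1}S_A(\rho).
\]
These modules inject into $A[[q]]$, because $\cS_w/p$ injects into $\FF[[q]]$.

If $A$ is an $L$-affinoid, this is Coleman's definition of overconvergent families. In that case $\EE(q)/\EE(q^p)$ is an overconvergent unit; and for $\rho$ near 1, each $T_n$ is bounded on $S_A(\rho)$ and $U$ is bounded from $S_A(\rho)$ to $S_A(\rho^p)$ \cite{Col97}, \cite[\S\S2--3]{CM98}. Let $A_0=L\langle T/p\rangle$.

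\begin{lemma}\label{lem:spread}
Let $A$ be arbitrary.
\begin{enumerate}[(i)]
\item An element of $S^\dagger_{A_0}$ with $q$-expansion in $\Lambda_0[[q]]$ defines an element of $S_A^\dagger$.
\item For $\rho$ near 1, a given $T_n$ is bounded on $S_A(\rho)$, and $U$ is compact. The Fredholm determinant of $U$ is the image of a series $P(\bfk,X)\in\Lambda_0[[X]]$ independent of $A$ and $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an element of $S^\dagger_{A_0}$ has $q$-expansion in $\Lambda_0[[q]]$, then its coordinates $c_i$ lie in $\Lambda_0^r$, as one sees by treating each power of $T$ separately. An element of $\Lambda_0$ has norm $\le p^{-n}$ in $A_0$ exactly when it lies in $(p,T)^n$. Its norm in $A$ is then at most $C\eta^n$, for some $\eta<1$ depending on $A$. This proves (i).

The Hecke operators preserve integrality of $q$-expansions. So the same reasoning bounds the blocks of $T_n$ and of $U$ in $A$ by $C\min(1,\eta^{i-j})$ and $C\min(1,\eta^{pi-j})$ respectively, for some $\eta<1$. For $1<\rho<\eta^{-1}$ it follows that $T_n$ is bounded, and that $U$ maps $S_A(\rho)$ boundedly to $S_A(\rho^p)$. Finally, the sums of principal minors defining $\det(1-XU)$ converge $(p,T)$-adically in $\Lambda_0$.
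\end{proof}

The next estimate is essentially that of Wan \cite{Wan98}.

\begin{lemma}\label{lem:wan}
There is a constant $C$ such that, for all $w\in\ZZ$ and $s\ge0$, the series $P(w,X)$ is bounded by $p^{C(s+1)^2}$ on $|X|\le p^s$. If $h\in S_w(\Gamma_1(N_1))$ has integral $q$-expansion, then the $q$-expansion of $P(w,X)(1-XU)^{-1}h$ is bounded there by $p^{C(s+1)^2+Cw}$.
\end{lemma}

\begin{proof}
Write $w=w'+mw_0$ with $0\le w'<w_0$. Fix $\rho$ near 1, so that $e=E(q)/E(q^p)$ has absolute value 1 on $|E|\ge\rho^{-1}$. Division by $E^m$ identifies $U$ on $S_w(\rho)$ with $U\circ e^m$ on $S_{w'}(\rho)$. This operator maps $S_{w'}(\rho)$ to $S_{w'}(\rho^p)$ with norm bounded independently of $m$, so its $i$-th block row has norm at most $C\rho^{-(p-1)i}$.

By \cite[\S\S5--6]{Ser62}, the coefficients of $X^n$ in the Fredholm determinant and in the Fredholm resolvent are bounded by the product of the $n$ largest row norms. This product is at most $p^{Cn-cn^2}$. Also $|h|\le1$ on the whole modular curve, by the $q$-expansion principle, so $h/E^m$ has norm at most $C\rho^m$. Now maximise $ns+Cn-cn^2$ over $n$.
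\end{proof}

Let $\fW=\Spa\Lambda$, and let $\Wbar$ be its analytic locus. This is the usual weight space together with one \emph{boundary point}, with residue field $\FF((T))$, in each component. A \emph{slope datum} for $P$ is a connected affinoid open $\Spa A\subset\Wbar$ with a factorisation $P=QS$ over $A$ into coprime entire series, where $Q$ is a polynomial with $Q(0)=1$ and invertible leading coefficient. The loci $Q=0$ form an open cover of the curve $P=0$.

Riesz theory \cite[Appendice B]{AIP18}, \cite[\S2]{JN19} attaches to a slope datum a finite projective direct summand $M$ of $S_A^\dagger$, compatibly with base change. Let $B\subset\End_AM$ be generated by all the $T_n$, with $T_p=U$. The spaces $\Spa B$ glue to the (cuspidal) extended eigencurve $\Cbar$, whose generic fibre is $\cC$. The modules $M$ glue to a coherent sheaf $\cM$.

The map $B\to\Hom_A(M,A)$, $b\mapsto a_1\circ b$, is injective. It is also surjective, since $q$-expansion is injective over each residue field of $A$. Hence
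\begin{equation}\label{eq:dual}
M=\Hom_A(B,A).
\end{equation}
Where $\Cbar\to\Wbar$ is \'etale, $\cM$ is generated by the trace form, which specialises to the normalised eigenform at each point. There we regard sections of $\cM$ as functions.

\section{Density of classical points}

Let $Z_k$ be the set of triples $[y,a,b]$ with $y\in Y_k$ and with $a,b$ integers satisfying $2k\le a<3k$ and $0\le b<k$.

\begin{theorem}\label{thm:dense}\
\begin{enumerate}[(a)]
\item Let $0<\epsilon<1/5$, and let $k$ be sufficiently large. If $r\in R$ satisfies $v(r(z))\ge k^{1+\epsilon}$ for all $z\in Z_k$, then $r\in\fm^{\lceil k^{1-5\epsilon}\rceil}$.
\item An analytic function $F$ on the generic fibre of $\Spa R$ with $F(z)=0$ for all $z\in\bigcup_kZ_k$ is zero.
\end{enumerate}
\end{theorem}

Since $Z_k$ is Galois-stable, (b) also holds after a finite extension of scalars. We use Proposition \ref{prop:count} of the appendix, and three results from the literature.
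\begin{itemize}
\item (Newton--Thorne \cite[Theorem B]{NT23}.) If $g$ is a non-CM newform of weight $\ge2$, then $H^1_f(\QQ,\ad\rho_g)=0$.
\item (Nesterenko \cite[Theorem 3]{Nes96}.) A non-zero polynomial of degree $d\ge1$ in $E_2,E_4,E_6$ vanishes at $q=0$ to order $O(d^4)$.
\item (Izumi--Rees \cite{Ree89}.) In a complete Noetherian local domain, the order function of the maximal ideal satisfies $\ord(xy)\le C(\ord x+\ord y+1)$.
\end{itemize}

\begin{proof}
We treat one factor $\TT[[T_1,T_2]]$ of $R$ at a time.

\emph{Step 1: large components.} Let $\Sigma$ be a set of indices in \eqref{eq:embed} such that $(\iota_\nu)_{\nu\in\Sigma}$ is not injective. Apply Proposition \ref{prop:count}(i) to a non-zero element of the kernel. For all large $k$, it shows that at least $c_\Sigma k^3$ elements of $Y_k$ lie on a single $\nu\notin\Sigma$, for some $c_\Sigma>0$. Call $\nu$ \emph{$k$-large} if at least $(\min_\Sigma c_\Sigma)k^3$ elements of $Y_k$ lie on it. It follows that, for all large $k$, the $\iota_\nu$ with $\nu$ $k$-large are jointly injective.

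\emph{Step 2: dimension.} Let $\nu=(N',d,\mathfrak p)$ be $k$-large. Only $O(k^2)$ elements of $Y_k$ come from CM forms, so for $k$ large some $y$ on $\nu$ comes from a non-CM form $g$. The tangent space of $\operatorname{Spec}\TT^\circ[1/p]$ at $y$ embeds in $H^1(G_{\QQ,N_2p},\ad\rho_g)$. By the theorem of Newton and Thorne, this embeds in the sum of the local quotients $H^1/H^1_f$ at the primes $\ell\mid N_2p$. The local components of $g$ are generic, so $H^0(\QQ_\ell,\ad\rho_g(1))=0$. Hence these quotients vanish for $\ell\ne p$, and have dimension 3 for $\ell=p$. As complete local rings are catenary, we get $\dim\TT_\nu\le4$.

So the domain $D=\TT_\nu[[T_1,T_2]]$ is finite over a subring $S=\cO[[x_1,\dots,x_e]]$ with $e\le5$. Let $Z'\subset Z_k$ be the set of triples lying on $D$; then $\#Z'\gg k^5$. By Proposition \ref{prop:count}(ii) there is an integer $m\ge2$, independent of $k$, with $v(x_i(z))\ge2/m$ on $Z'$. Put $\varpi=p^{1/m}$ and
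\[
S'=\cO[\varpi][[x_1/\varpi,\dots,x_e/\varpi]],
\]
with maximal ideal $\fn$. Elements of $\fn$ have valuation $\ge1/m$ on $Z'$, and $\ord_{S'}\le m\ord_S$ on $S$.

\emph{Step 3: a determinant.} Let $\cO_k$ be the ring of integers of a finite extension of $L(\varpi)$ over which all points of $Z_k$ are defined. Normalise lengths so that $\cO_k/p$ has length 1. We claim that the $\cO_k$-span of the image of $D$ in $\cO_k^{Z'}$ has colength $O(k^6\log k)$.

Consider the $O(k^3)$ series $\theta^jg^{[p]}$, with $g$ new of level $N'$ and $w+2j\le k$. They have distinct systems of Hecke eigenvalues, so they are linearly independent. A non-zero linear combination of them is a polynomial in $E_2$ over the graded ring of modular forms for $\Gamma(N'p^2)$. Let $\mathrm{SL}_2(\ZZ/N'p^2)$ act on the coefficients. The product of the conjugates is a non-zero polynomial of degree $O(k)$ in $E_2,E_4,E_6$. By Nesterenko's theorem, the combination vanishes at $q=0$ to order $O(k^4)$.

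Hence the matrix $(n^ja_n(g))$, with rows indexed by the $n\le Ck^4$ prime to $p$, has full column rank. Let $\delta$ be a non-zero maximal minor. The entries are algebraic integers and Galois permutes the columns, so $\delta^2\in\ZZ$. The entries have absolute value at most $n^k$, so $\log|\delta|\ll k^4\log k$. Therefore $v(\delta)\ll k^4\log k$.

The Vandermonde determinants $\det((1+p)^{ai})$ and $\det((1+p)^{bi})$, formed with the values of $a$ and $b$ belonging to our factor of $R$, have valuation $O(k^2\log k)$. So the Kronecker product of the three square matrices has determinant of valuation $O(k^6\log k)$. Projecting to the coordinates in $Z'$ can only decrease the colength. This proves the claim.

\emph{Step 4: orders of vanishing.} Let $J=\lfloor k^{1+\epsilon}\rfloor$. Suppose that $F\in S'$ is non-zero, with $v(F(z))\ge J$ on $Z'$. Evaluation gives a map
\[
D\otimes_SS'\longrightarrow(\cO_k/p^J)^{Z'}
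\]
which kills $F$ and $\fn^{mJ}$. Since $S'$ is regular of dimension at most 6, the length of $S'/(F,\fn^{mJ})$ is at most $(mJ)^5\ord_{S'}F$. So the $\cO_k$-span of the image has length $O(J^5\ord_{S'}F)$. By Step 3 this length is at least $J\,\#Z'-O(k^6\log k)\gg Jk^5$. Thus, for $k$ large,
\begin{equation}\label{eq:order}
\ord_{S'}F\gg k^{1-4\epsilon}.
\end{equation}

\emph{Step 5: proof of (a).} Suppose that $r_\nu=\iota_\nu(r)\in D$ is non-zero. Its norm $F\in S$ is non-zero and divisible by $r_\nu$ in $D$. So $\ord_SF\gg k^{1-4\epsilon}$, by \eqref{eq:order}. Let $\tilde D$ be the normalisation of $S$ in the Galois closure of $\operatorname{Frac}D$ over $\operatorname{Frac}S$. It is a complete local domain, finite over $D$. In $\tilde D$, the element $F$ is a product of a bounded number of conjugates of $r_\nu$, all of the same order. The Izumi--Rees inequality gives $\ord_{\tilde D}r_\nu\gg k^{1-4\epsilon}$.

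Now apply the Artin--Rees lemma to the injection of finite $R^\circ$-modules $\TT[[T_1,T_2]]\hookrightarrow\prod\tilde D$, where the product runs over the $k$-large $\nu$. Only finitely many such injections occur as $k$ varies. So the $\fm$-adic order of $r$ is $\gg k^{1-4\epsilon}$, which proves (a).

\emph{Step 6: proof of (b).} Some set $\Sigma$ is the set of $k$-large indices for infinitely many $k$. Passage to the generic fibre is exact, so it suffices to show that $F_\nu=0$ for $\nu\in\Sigma$. The generic fibre of $D$ is reduced and irreducible \cite[Theorem 2.3.1]{Con99}. Its ring of functions is thus a domain, finite over the ring of functions on the open polydisc. If $F_\nu\ne0$, it divides a non-zero function on the polydisc. A scalar multiple of the latter lies in $S'$ and vanishes on $Z'$. This contradicts \eqref{eq:order} as $k\to\infty$.
\end{proof}

\section{An integral generating series}

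The series $\cE(\bfa,\bfb)$ is Katz's Eisenstein measure, a $p$-adic form with coefficients in $\Lambda\mathbin{\hat\otimes}\Lambda$. The operator $\Tr$ preserves integral $p$-adic forms, and commutes with $U$ and $\theta$. As in \cite{Loe23,HL}, we may therefore form the $p$-adic cusp form
\[
H=N^{\bfb-\bfa-1}\Tr\bigl(\cG\cdot\cE(\bfa,\bfb)\bigr)\in R[[q]]
\]
of weight $\bfk_1$ and tame level $N_1$. We also use Urban's Fredholm series for nearly overconvergent forms,
\[
\tilde P(X)=\prod_{i\ge0}P(\bfk_1-2i,p^iX)\in\Lambda[[X]].
\]
It is entire over every affinoid of $\Wbar$.

\begin{theorem}\label{thm:entire}
Write $\Phi(X)=\tilde P(X)\sum_{n\ge0}(U^nH)X^n=\sum_n\Phi_nX^n$. For every $\gamma<3/2$, we have $\Phi_n\in\fm^{\lceil n^\gamma\rceil}[[q]]$ for all large $n$. The same holds with $H$ replaced by $\langle u\rangle H$, for $u\in(\ZZ/N_1)^\times$.
\end{theorem}

\begin{proof}
The diamond operator plays no part in the argument, so we omit it. Fix a small $\epsilon>0$. Given $n$, put $k=\lfloor n^{3/2-2\epsilon}\rfloor$ and $J=\lceil k^{1+\epsilon}\rceil$, so that $J\log J=o(n^{3/2})$. We shall show that, for large $n$,
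\begin{equation}\label{eq:goal}
(\tw^J\Phi_n)(z)\equiv0\bmod p^J\qquad\text{for all }z\in Z_k.
\end{equation}
Since $\tw$ preserves $\fm$, the result then follows from Theorem \ref{thm:dense}(a).

Let $z=[y,a,b]$ and $m=a-b+1\ge3$. Then $\cE(a-b,0)$ is the $p$-depletion of a holomorphic Eisenstein series $G_m$ of weight $m$ and level $\Gamma_1(N)$. The coefficients of $G_m$ are integral, except for the constant term. This is a combination of the numbers $B_m(x/N)/m$ with integral coefficients, so has valuation $\ge-1-v(m)$. As $\theta^J$ multiplies the coefficients of index divisible by $p$ by multiples of $p^J$, we have
\[
(\tw^JH)(z)\equiv N^{b-a-1}h\bmod p^J,\qquad h=\Tr\bigl(\theta^Jy\cdot\theta^{J+b}G_m\bigr).
\]
Here $h$ is a nearly holomorphic cusp form of level $\Gamma_1(N_1)$, which is prime to $p$. Its weight $k_1=O(J)$ is the value of $\tw^J\bfk_1$ at $z$, and its degree is less than $k_1/2$. Write $h=\sum_{i<k_1/2}\theta^ih_i$ with $h_i\in S_{k_1-2i}(\Gamma_1(N_1))$.

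We claim that $v(h_i)\ge-CJ\log J$. Let $\mathcal Q$ be the ring of polynomials in $E_2$ whose coefficients are modular forms with integral $q$-expansion. It is preserved by $12\theta$, by $\partial=\partial/\partial E_2$ and by $\Tr$. So $p^{CJ}h\in\mathcal Q$. The operator $12\theta\partial$ acts on $\theta^ih_i$ by $i(k_1-i-1)$, and these are distinct integers in $[0,k_1^2]$. By Lagrange interpolation, $p^{CJ\log J}\theta^ih_i\in\mathcal Q$. The coefficient of $E_2^i$ in $\theta^ih_i$ is $12^{-i}(k_1-2i)\cdots(k_1-i-1)h_i$, and the claim follows.

Since $U\theta^i=p^i\theta^iU$, the series $\tilde P(k_1,X)(1-XU)^{-1}h$ equals
\[
\sum_i\ \Bigl(\prod_{l\ne i}P(k_1-2l,p^lX)\Bigr)\ \theta^i\Bigl(P(k_1-2i,p^iX)(1-p^iXU)^{-1}h_i\Bigr).
\]
On $|X|\le p^s$ the factors with $l>s$ are bounded by 1. By Lemma \ref{lem:wan}, the coefficient of $X^n$ therefore has valuation at least
\[
ns-C(s+1)^3-CJ\log J.
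\]
Take $s$ to be a small fixed multiple of $\sqrt n$. Then this is $\gg n^{3/2}$, and so exceeds $J$ for large $n$. As $\tilde P$ and $U$ are integral, \eqref{eq:goal} follows.
\end{proof}

\section{The $L$-function on the extended eigencurve}

Products of adic spaces are taken over $\Spa\cO$. For a connected affinoid open $\Spa A\subset\Wbar$, let $R_A$ be the ring of functions on the open subspace $\Spa A\times\fX\times\fW$ of $\Spa R$. On any affinoid of this space, the elements of $\fm^n$ have norm $\le C\eta^n$ for some $\eta<1$. So Theorem \ref{thm:entire} shows that $\Phi$ is entire over $R_A$.

\begin{lemma}\label{lem:zero}
An element of $R_A$ is zero if it vanishes at every triple $(\kappa_1,y,\sigma)$ of characteristic 0 with $\nabla(\kappa_1)\notin\ZZ$, $y\in Y$ and $\sigma-\kappa_2\in\ZZ_{\ge0}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:dense}(b) to functions independent of $\bfb$. It shows that the element vanishes on the fibre above each such $\kappa_1$. By \eqref{eq:embed}, $\TT\mathbin{\hat\otimes}\Lambda$ embeds in a product of domains, and each of these embeds in a finite free module over a power series ring over $\cO$. By flatness of rational localisation, we are reduced to the case of a power series with coefficients in $A$. This case is clear, since the $\kappa_1$ are Zariski-dense in $\operatorname{Spec}A$.
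\end{proof}

Let $\Theta\subset\Cbar$ be the set of \emph{$\theta$-critical} points. These are the points whose eigenform, of weight $\kappa$ say, is $\theta^if$ for some $i\ge1$ and some overconvergent cuspidal eigenform $f$ of weight $\kappa-2i$. Such a point has characteristic 0, since its $U$-eigenvalue $p^ia_p(f)$ is non-zero. Comparing the Sen weights $\{0,\nabla(\kappa)-1\}$ and $\{i,\nabla(\kappa)-1-i\}$ gives
\begin{equation}\label{eq:sen}
i=\nabla(\kappa)-1 .
\end{equation}

Let $(A,\tilde Q)$ be a slope datum for $\tilde P$. It induces a slope datum for each factor $P(\bfk_1-2i,p^iX)$, and hence a summand $M_i$ of the overconvergent cusp forms of weight $\bfk_1-2i$, with Riesz projector $e_i$. Almost all the $M_i$ are zero. If $\Spa A$ contains a boundary point, then $M_i=0$ for all $i\ge1$, because the corresponding factors are $1$ modulo $p$.

Let $\langle u\rangle T_n$ act on $M_i$ as $n^i\langle u\rangle T_n$, and let $\tilde B\subset\prod_i\End_AM_i$ be the $A$-span of these operators. It is an algebra, since they satisfy the Hecke relations of weight $\bfk_1$ on every $M_i$. It surjects onto the algebra $B$ of $M=M_0$, and the spaces $\Spa B$ so obtained cover $\Cbar$.

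\begin{proposition}\label{prop:functional}
There is a unique $A$-linear map $\tilde\cL:\tilde B\to R_A$ with the following property. Let $z=(\kappa_1,f_2,\sigma)$ be a triple of characteristic 0, with $f_2$ nearly classical. If $H(z)$ is a finite sum $\sum\theta^ih_i$, with $h_i$ an overconvergent cusp form of weight $\kappa_1-2i$, then
\begin{equation}\label{eq:formula}
\tilde\cL(b)(z)=\sum_ia_1(b\cdot e_ih_i)\qquad(b\in\tilde B).
\end{equation}
\end{proposition}

\begin{proof}
Write $\tilde P=\tilde Q\tilde S$. Since $\Phi$ is entire and $\tilde S$ is invertible modulo $\tilde Q$, there is a unique partial fraction decomposition
\[
(1-XU)^{-1}H=\Psi/\tilde Q+\Psi'/\tilde S,
\]
with $\Psi$ a polynomial of degree less than $\deg\tilde Q$ and $\Psi'$ entire. Put $eH=\Psi(0)\in R_A[[q]]$, and define $e\langle u\rangle H$ in the same way. This operation commutes with specialisation.

Suppose that $H(z)=\sum\theta^ih_i$. The Riesz decompositions of the $h_i$ for the operators $p^iU$ give such a partial fraction decomposition at $z$. By uniqueness, $(e\langle u\rangle H)(z)=\sum\theta^i\langle u\rangle e_ih_i$. So \eqref{eq:formula} holds on the generators of $\tilde B$ if we set
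\[
\tilde\cL(\langle u\rangle T_n)=a_n(e\langle u\rangle H).
\]

It remains to check that this respects linear relations. Let $f_2=\theta^jg$, and let $a=\sigma-\kappa_2$ be locally algebraic with $\nabla(a)\ge0$. Then $H(z)$ is a multiple of $\Tr(f_2^{[p]}\,\theta^aF^{[p]}_{\kappa_1-\kappa_2-2a})$. This is nearly overconvergent of degree at most $t=j+\nabla(a)$, as on the $\diamondsuit$ slices of \cite[\S4]{Loe18}. By \cite[\S3.3.4]{Urb14}, it has the form $\sum_{i\le t}\theta^ih_i$ whenever $\nabla(\kappa_1)\notin\{2,\dots,2t\}$. Thus \eqref{eq:formula} applies at all the triples of Lemma \ref{lem:zero}. That lemma shows that $\tilde\cL$ is well defined and unique.
\end{proof}

Let $\cL$ be a section of the pullback of $\cM$ to $\Cbar\times\fX\times\fW$, and let $x\in\cC(\Qpbar)$ have weight $\kappa_1$. Specialising $\cL$ at $(\kappa_1,f_2,\sigma)$ and localising at $x$ gives an element of the generalised eigenspace of $x$ in weight $\kappa_1$. We denote it by $\cL(x,f_2,\sigma)$.

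\begin{theorem}\label{thm:main}
There is a unique section $\cL$ of the pullback of $\cM$ to $(\Cbar-\Theta)\times\fX\times\fW$ with the following property: for every critical triple $(\kappa_1,f_2,\sigma)$ and every $x\notin\Theta$ of weight $\kappa_1$, the form $\cL(x,f_2,\sigma)$ is the projection of $\Xi(\kappa_1,f_2,\sigma)$ to the generalised eigenspace of $x$. In particular,
\[
\cL(f_1^c,f_2,\sigma)=I(f_1,f_2,\sigma)\cdot f_1^c .
\]
The set $\Theta$ is locally finite and contains no boundary point, and $\cL$ is meromorphic along it. The interpolation property also holds for $x\in\Theta$, provided that one first restricts $\cL$ to $\cC\times\{(f_2,\sigma)\}$.
\end{theorem}

\begin{proof}
Let $\fa\subset\tilde B$ be the annihilator of $\bigoplus_{i\ge1}M_i$. Its zero locus in $\Spa B$ is $\Theta\cap\Spa B$. This is empty if $\Spa A$ meets the boundary, and finite otherwise, by \eqref{eq:sen}.

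For $\beta\in\fa$, the map $b\mapsto\tilde\cL(\beta b)$ factors through $B$. By \eqref{eq:dual} it is an element $\cL_\beta$ of $M\otimes_AR_A$. We have $\beta'\cL_\beta=\beta\cL_{\beta'}$, so the sections $\beta^{-1}\cL_\beta$ define a meromorphic section $\cL$, regular away from $\Theta$. By the uniqueness in Proposition \ref{prop:functional}, this construction is compatible with shrinking $\Spa A$ and with splitting $\tilde Q$ into coprime factors. So the local sections glue.

At a critical triple $z$ we have $H(z)=\sum\theta^ih_i$, with the $h_i$ classical and $h_0\equiv\Xi(z)$ modulo $\ker U$. By \eqref{eq:formula}, $\cL_\beta(z)=\beta e_0\Xi(z)$. This is the interpolation property for $x\notin\Theta$.

Now let $x\in\Theta$. On the slice through $(f_2,\sigma)$, only terms with $i\le t=j+\nabla(a)$ occur in \eqref{eq:formula}, and $t\le\nabla(\kappa_1)-2$. By \eqref{eq:sen}, $x$ is not in the support of $M_1,\dots,M_t$. So there is a $\beta\in\tilde B$ which kills these modules and does not vanish at $x$. After restriction to the slice, the preceding argument applies with this $\beta$.

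For uniqueness, restrict the difference of two such sections to a slice $\cC\times\{(y,\sigma)\}$, with $y\in Y$ and $\sigma-\kappa_2\in\ZZ_{\ge0}$. It vanishes on the fibres above all large integer weights. Every irreducible component of $\cC$ has Zariski-open image in weight space, so these fibres accumulate at a point of each component. They do so at a point outside $\Theta$, since $\Theta$ is locally finite. As $\cM$ is flat over weight space, the restriction is zero. We conclude by Lemma \ref{lem:zero}.
\end{proof}

\begin{remark}
A Coleman family $\mathcal F_2$ of tame level $N_2$ is a $p$-adic eigenform, so it defines a map from its parameter space to $\fX$. The same holds for families meeting the boundary. Pulling back $\cL$ gives a 3-variable $p$-adic $L$-function on the product of two extended eigencurves with $\fW$. For the families considered in \cite{LZ16,Loe18} it agrees with $L_p^{\mathrm{geom}}$, since the two have the same values at the Zariski-dense set of crystalline critical points.
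\end{remark}

\section{Behaviour at the boundary}

\subsection{Non-vanishing modulo $p$}

\begin{theorem}\label{thm:modp}
Suppose that $N_1=N_2=N$, and that $N\ge5$ or $p\ge5$. Let $x\in\Cbar$ be a point of characteristic $p$, with residue field $K$, and let $\lambda$ be a non-zero linear form on the fibre of $\cM$ at $x$. Then the analytic function $\lambda(\cL)$ on $\{x\}\times\fX\times\fW$ is non-zero.
\end{theorem}

\begin{proof}
Using the Riesz projector, we regard $\lambda$ as a continuous linear form on $S_K^\dagger$ with $\lambda\circ U=\alpha\lambda$ and $\alpha\ne0$. Suppose that $\lambda(\cL)=0$. We first assume $N\ge5$.

Let $\cA\subset\FF[[q]]$ be the coordinate ring of the ordinary locus of $X_1(N)_{\FF}$, cusps included, in the model where $\infty$ is rational over $\FF_p$. Then $\cS_w/p=\Omega^1_{\cA}\otimes\omega^{w-2}$. Put $\cA^\dagger=\cA\otimes_{\FF[\xi]}K\langle\xi\rangle^\dagger\subset K[[q]]$. This is a domain whose non-zero ideals have finite codimension, and $S_K^\dagger$ is an invertible $\cA^\dagger$-module. The map $\varphi:u(q)\mapsto u(q^p)$ is the relative Frobenius of $\cA$, and $\varphi(\xi)=\xi^p$. It extends $K$-linearly to $\cA^\dagger$, and $\varphi_*\cA^\dagger=\varphi_*\cA\otimes_{\cA}\cA^\dagger$ is projective of rank $p$. Consider the ideal
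\[
\mathfrak b=\{u\in\cA^\dagger:\lambda(uS_K^\dagger)=0\}.
\]

\emph{The ideal $\mathfrak b$ is non-zero.} Let $g\in\cS_{w_2}/p$ satisfy $Ug=0$. The linear form $t\mapsto a_1(tg)$ on $\TT$, combined with the specialisation $\bfa\mapsto0$, kills an open ideal of $\TT\mathbin{\hat\otimes}\Lambda$. So it extends to functions on $\{x\}\times\fX\times\fW$. It sends $H$ to a non-zero multiple of $gF$, where $F=F^{[p]}_{\bfk_1-w_2}$. Applying Lemma \ref{lem:spread}(i) to a lift shows that $gF\in S_K^\dagger$. Near the boundary $\cL$ has $q$-expansion $eH$, so we conclude that $\lambda(gF)=0$.

Choose the parity of $w_2$ so that $a_1(F)=\zeta_N\pm\zeta_N^{-1}$ is non-zero in $\FF$. Multiplying a non-zero element of $\cS_{w_2}/p$ by a power of $\xi$, we find one whose order at $q=0$ is $-1$ modulo $p$. Let $g$ be its $p$-depletion, that is, its image under $\theta^{p-1}$. Then $h_0=U(gF)\ne0$. For $u\in\cA$ the form $\varphi(u)g$ is also killed by $U$, and so
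\[
\lambda(uh_0)=\alpha\lambda(\varphi(u)gF)=0 .
\]
By continuity $\lambda$ kills $\cA^\dagger h_0$. Hence $\mathfrak b\ne0$.

\emph{The ideal $\mathfrak b$ is the unit ideal.} On $\Omega^1_{\cA}$ the operator $U$ is the Cartier operator. By duality for the finite map $\varphi$, every $\cA$-linear map $\varphi_*\cA\to\Omega^1_{\cA}$ has the form $u\mapsto U(uh)$ with $h\in\Omega^1_{\cA}$. The same holds for $\cS_w/p$, since $\omega\cong\varphi^*\omega$ on the ordinary locus. It persists after base change to $\cA^\dagger$. Moreover $\EE\cdot U(uh)=U(u\,\EE(q^p)h)$, and $\EE(q^p)\cS_w$ maps into $S_K^\dagger$ by Lemma \ref{lem:spread}(i). So every $\cA^\dagger$-linear map $\varphi_*\cA^\dagger\to S_K^\dagger$ has the form $u\mapsto U(uh)$ with $h\in S_K^\dagger$.

Let $\psi:\varphi_*\cA^\dagger\to\cA^\dagger$ be linear and $s\in S_K^\dagger$, and choose $h$ with $\psi(u)s=U(uh)$ for all $u$. For $u\in\mathfrak b$ we get $\lambda(\psi(u)s)=\alpha\lambda(uh)=0$. Thus $\psi(\mathfrak b)\subset\mathfrak b$ for all $\psi$. By projectivity, $\mathfrak b\subset\varphi(\mathfrak b)\cA^\dagger$. The codimension of the latter ideal is $p$ times that of $\mathfrak b$. So $\mathfrak b=\cA^\dagger$ and $\lambda=0$, a contradiction.

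If $N\le4$ and $p\ge5$, the first part of the argument works on the coarse curve. (For $N\le2$ both $\bfk_1$ and $w_2$ are even.) We then apply the second part at level $12N$, to the composite of $\lambda$ with the trace. This composite is non-zero, since the index is prime to $p$.
\end{proof}

\subsection{Valuations of critical values}

\begin{theorem}\label{thm:iwasawa}
Fix a newform $f_2$ of level $N_2$ and weight $k_2\ge1$, a locally algebraic character $\sigma=j+\chi$ with $j\ge k_2$, and a real number $h>0$. There are an integer $n_0$ and a finite set $\mathcal P\subset\QQ^2$ with the following property.

Let $n\ge n_0$, and let $f_1$ be a newform of level $N_1p^n$ and any weight $k_1>j$, whose nebentypus has conductor $p^n$ at $p$, with $v(a_p(f_1))\le hp^{-n}$. Then $I(f_1,f_2,\sigma)\ne0$, and
\[
v\bigl(I(f_1,f_2,\sigma)\bigr)=\mu+\lambda p^{-n}\qquad\text{for some }(\mu,\lambda)\in\mathcal P .
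\]
\end{theorem}

\begin{proof}
The weight of $f_1$ satisfies $v(T)=1/(p^{n-2}(p-1))$, so its slope is at most $h\,v(T)$. Choose a rational $h'>h$ which is not a $T$-adic slope of $P$ modulo $p$. Near each boundary point there is a slope datum $(A,Q)$ cutting out the slopes less than $h'v(T)$. For $n$ large, $f_1^c$ is a point of one of the resulting spaces $\Spa B$. By Coleman's classicality theorem \cite{Col97b}, its generalised eigenspace is classical, hence one-dimensional. So the weight map is \'etale there.

Extend scalars to contain the values of $f_2$ and $\chi$. Consider one of the finitely many irreducible components of $\operatorname{Spec}B$ containing such a point. On it, $\cL(-,f_2,\sigma)$ is a rational function $\phi$, whose value at each such $f_1^c$ is $I(f_1,f_2,\sigma)$.

We claim that $\phi\ne0$. On the irreducible component of $\cC$ through $f_1^c$, the crystalline points of large weight $k$ and slope less than $(k-2)/2$ are Zariski-dense. Those which are old at $N_1$ are not dense. Otherwise every point of the component would occur in lower tame level, by \cite[Th\'eor\`eme 1]{Che05}, and then $f_1^c$ would be old, by classicality.

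At the remaining points, \cite[Proposition 2.10]{Loe18} expresses the period as a non-zero multiple of the primitive $L$-value at $j$, times finitely many factors $(1-\gamma)^{\pm1}$. Each non-zero $\gamma$ has absolute value $\ell^{\pm k/2+O(1)}$ for a prime $\ell\mid Np$. So these factors are finite and non-zero for large $k$. The primitive $L$-value is then also non-zero: the point $j$ is critical, and the functional equation carries it into the region of absolute convergence. This proves the claim.

So $\phi$ satisfies an equation $\sum c_i\phi^i=0$ with $c_i\in A$ and $c_0\ne0$. Near the boundary, a non-zero $c\in A$ is a Laurent series $\sum_{m\in\ZZ}d_mT^m$ with $d_m\in\cO$, and $v(d_m)$ grows at least linearly as $m\to-\infty$. Let $\mu=\min v(d_m)$, and let $\lambda$ be the least index attaining this minimum. Then $v(c)=\mu+\lambda v(T)$ whenever $v(T)$ is small enough. For $n$ large it follows that $\phi(f_1^c)\ne0$, and that its valuation is one of the numbers $(v(c_i)-v(c_l))/(l-i)$. These have the required form.
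\end{proof}

\begin{remark}
Take $k_2=j=1$ and $\chi=1$, and let $\varrho$ be the Artin representation of $f_2$. The theorem shows that the central value $L(f_1\otimes\varrho,1)$ is non-zero for all but finitely many of the weight 2 forms $f_1$ that it covers.
\end{remark}

\appendix

\section{Counting eigenforms}

We prove the two facts about $\TT$ used in Theorem \ref{thm:dense}. Both come from completed homology. The argument for (ii) follows an idea of Pan \cite{Pan}.

\begin{proposition}\label{prop:count}\
\begin{enumerate}[(i)]
\item If $t\in\TT$ is non-zero, then $\#\{y\in Y_k:t(y)\ne0\}\gg_tk^3$ for all large $k$.
\item There is a $c>0$ such that $v(t(y))\ge c$ for all $y\in Y$ and all $t$ in the Jacobson radical of $\TT^\circ$.
\end{enumerate}
\end{proposition}

\subsubsection*{Step 1}
Let $\Gamma=\Gamma_1(N_2)$, $G=\mathrm{GL}_2(\Zp)$ and $\Omega=\cO[[G]]$. Let $\Omega_k$ be the image of $\Omega$ in $\prod\End W$, where $W=\operatorname{Sym}^{w-2}L^2\otimes\det^j$ with $w\ge2$, $j\ge0$ and $w+2j\le k$. It is a lattice in this product. The kernel $\mathfrak j_k$ consists of the measures which kill all polynomials of degree $\le k-2$. So $\Omega=\varprojlim\Omega_k$, and
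\[
\tilde H=H_1(\Gamma,\Omega)=\varprojlim H_1(\Gamma,\Omega_k)
\]
is a finitely generated right $\Omega$-module.

Let $\TT^+$ be the closed subalgebra of $\prod_k\End H_1(\Gamma,\Omega_k)$ generated by the $T_n$ with $p\nmid n$. It acts $\Omega$-linearly on $\tilde H$. By Eichler--Shimura, $H_1(\Gamma,W)$ is the sum of an Eisenstein part of bounded dimension and two copies of the Hecke module dual to $\theta^jS_w(\Gamma)$. In particular $\TT^+$ surjects onto $\TT$.

The map $\tilde H\to H_1(\Gamma,\Omega_k)$ has finite cokernel. Indeed, the cokernel is the kernel of $H_0(\Gamma,\mathfrak j_k)\to H_0(\Gamma,\Omega)$. Since $\Gamma$ is finitely generated and dense in $\mathrm{SL}_2(\Zp)$, this is a quotient of the continuous homology group $H_1(\mathrm{SL}_2(\Zp),\Omega_k)$. That group is finite, by Lazard's comparison theorem and Whitehead's lemma.

\subsubsection*{Step 2}
We prove (ii). It suffices to treat each of a finite set of generators $t$ of the radical. Lift $t$ to a topologically nilpotent element of $\TT^+$. Let $\fa$ be the kernel of $\Omega\to\FF[\mathrm{GL}_2(\FF_p)]$. The submodule $\tilde H\fa$ is open, so $t^m\tilde H\subset\tilde H\fa$ for some $m$. Hence $t^{mn}\tilde H\subset\tilde H\fa^n$ for all $n$.

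Now $\fa$ acts on the standard lattice of each $W$ by endomorphisms divisible by $p$, and the image of $\tilde H$ spans $H_1(\Gamma,\End W)$. So $t^m/p$ is power-bounded on this space. Thus all eigenvalues of $t$ have valuation at least $1/m$.

\subsubsection*{Step 3}
We show that $\operatorname{rank}(\mu\Omega_k)\gg k^4$ for any non-zero $\mu\in\Omega$. We may assume that its reduction $\bar\mu$ is non-zero. Take $n$ maximal with $4p^n\le k$. Every function $M_2(\ZZ/p^n)\to\FF$ is the reduction of a combination of products of binomial polynomials, of total degree at most $4(p^n-1)$. So $\Omega_k$ surjects onto $\FF[G/G(p^n)]$, where $G(p^n)$ is the principal congruence subgroup. It is therefore enough to show that $\dim\bar\mu\,\FF[G/G(p^n)]\gg p^{4n}$.

Decomposing into cosets, we reduce to the case of a non-zero element of $\FF[[G(p)]]$. The graded ring of $\FF[[G(p)]]$ for its maximal ideal $\fn$ is a polynomial ring in four variables \cite[Theorem 7.24]{DDMS}. The kernel of the map to $\FF[G(p)/G(p^n)]$ lies in $\fn^{p^{n-1}}$. So the dimension is at least the colength of $\fn^{p^{n-1}-\ord\bar\mu}$, which is $\gg p^{4n}$.

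\subsubsection*{Step 4}
We prove (i). Lift $t$ to $\TT^+$. By Step 1 there is an $\eta\in\tilde H$ such that $t\eta$ is not $\cO$-torsion. Transfer to a free subgroup of finite index in $\Gamma$, of rank $r$, gives a natural map $H_1(\Gamma,V)\to V^r$ with torsion kernel. Let $\mu\in\Omega$ be a non-zero coordinate of the image of $t\eta$. Then
\[
\sum_W\dim W\cdot\operatorname{rank}\bigl(t\mid H_1(\Gamma,W)\bigr)=\operatorname{rank}tH_1(\Gamma,\Omega_k)\ge\operatorname{rank}\mu\Omega_k\gg k^4 .
\]
We have $\dim W\le k$, and the Eisenstein parts have total dimension $O(k^2)$. So $t$ has rank $\gg k^3$ on $\bigoplus_{w+2j\le k}\theta^jS_w(\Gamma)$.

This space is the direct sum, over pairs $(g,j)$, of the Hecke-stable subspaces spanned by the $(\theta^jg)(q^d)$. These have bounded dimension, so $t$ is non-zero on $\gg k^3$ of them. If $t(y)=0$ for all $y$ in one of these subspaces, then $a_n(ty)=t(T_ny)=0$ for all $p\nmid n$, which forces $t$ to vanish on it. This proves (i). \qed

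\end{document}
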